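\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\title[Local data for a polyharmonic operator]{Unique determination of Gevrey perturbations of order $2m-2$ of a polyharmonic operator from an arbitrary boundary patch}
\author{Claude}
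\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We recover tensor perturbations of $(-\Delta)^m$, in dimension $n\ge3$, from Dirichlet and Neumann data confined to an arbitrary nonempty open part of the boundary. In an explicit non-quasianalytic Gevrey class, these data determine all coefficients up to order $2m-2$, with no isotropy, smallness or geometric condition. The order $2m-2$ cannot be raised. For perturbations of order less than $3m/2$ the two operators may be merely smooth, and only their difference has to be Gevrey. The proof rests on a maximum principle in the complex frequencies and on the injectivity of a residue transform.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Fix integers $n\ge3$, $m\ge2$ and $m\le k\le 2m-1$. On a bounded connected open set $\Omega\subset\R^n$ with smooth boundary we study the operator
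\begin{equation}\label{operator}
\Lc(x,D)=(-\Delta)^m+\sum_{j=0}^{k}\ \sum_{i_1,\dots,i_j=1}^n A^j_{i_1\cdots i_j}(x)\,D_{i_1}\cdots D_{i_j},\qquad D=-\I\partial .
\end{equation}
Each $A^j$ is a smooth complex symmetric tensor field on $\overline\Omega$, and $A^0$ is the potential. With $\nu$ the outer unit normal, put
\[
\gamma u=\big((-\Delta)^ju|_{\partial\Omega}\big)_{j=0}^{m-1},\qquad
\gamma^\#u=\big(\partial_\nu(-\Delta)^ju|_{\partial\Omega}\big)_{j=0}^{m-1}.
\]
We always assume that $\Lc u=0$, $\gamma u=0$ has only the trivial solution in $H^{2m}(\Omega)$. This problem is elliptic of index zero, so $\Lc u=0$, $\gamma u=f$ then has a unique solution $u_f$. For a nonempty open set $\Gamma\subset\partial\Omega$, the local Dirichlet to Neumann (DN) map is
\[
\Nc_\Gamma f=\gamma^\#u_f|_\Gamma,\qquad f\in C_c^\infty(\Gamma)^m .
\]

For $1<\sigma<\infty$, the Gevrey class $\Gc^\sigma$ consists of the functions satisfying bounds $|\partial^\alpha f|\le C^{|\alpha|+1}\alpha!^\sigma$ on compact sets. It contains cutoff functions. We set $\Gc^\infty=C^\infty$, and write $\Gc^\sigma(\overline\Omega)$ for the restrictions of elements of $\Gc^\sigma(\R^n)$.

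\begin{theorem}\label{main}
Let $\Gamma\subset\partial\Omega$ be any nonempty open set. Let $1<\sigma<\infty$ and $\sigma\le\sigma_0\le\infty$ satisfy
\begin{equation}\label{index}
(k-m)\Big(2-\frac1{\sigma_0}\Big)<\frac m\sigma .
\end{equation}
Let $\Lc$ and $\wt\Lc$ be of the form \eqref{operator}, with $A^j,\wt A^j\in\Gc^{\sigma_0}(\overline\Omega)$ and $A^j-\wt A^j\in\Gc^\sigma(\overline\Omega)$. If $k=2m-1$, assume that $A^{k}=\wt A^{k}$. Then $\Nc_\Gamma=\wt\Nc_\Gamma$ implies $A^j=\wt A^j$ in $\overline\Omega$ for all $0\le j\le k$.
\end{theorem}

The choices $\sigma_0=\sigma$ and $\sigma_0=\infty$ give the following.

\begin{corollary}
For $m<k\le 2m-2$, the equality $\Nc_\Gamma=\wt\Nc_\Gamma$ implies $\Lc=\wt\Lc$ in each of these cases.
\begin{enumerate}
\item The coefficients are in $\Gc^\sigma(\overline\Omega)$ with $1<\sigma<\frac{k}{2(k-m)}$. For $k=2m-2$ this means $\sigma<\frac{m-1}{m-2}$.
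\item The coefficients are smooth, $k<3m/2$, and their differences are in $\Gc^\sigma(\overline\Omega)$ with $1<\sigma<\frac{m}{2(k-m)}$.
\end{enumerate}
\end{corollary}

The order $2m-2$ is optimal, because of the gauge noted in \cite{SS}. If $0\ne\phi\in\Gc^\sigma$ has compact support in $\Omega$, then $\Lc$ and $e^{-\phi}\Lc e^\phi$ have the same DN map and differ at order $2m-1$.

Our starting point is the theorem of Bhattacharyya, Krishnan and Sahoo \cite{BKS}. It treats $k=m$, requires $A^m$ to be partially isotropic, and uses Dirichlet data on all of $\partial\Omega$ and Neumann data near the front face. Theorem \ref{main} raises the order from $m$ to $2m-2$, removes the isotropy condition, and shrinks both data sets to an arbitrary patch. The price is regularity. For $k=m$ every finite $\sigma$ is allowed, whereas \cite{BKS} needs only smooth tensor fields and a bounded potential. We do not prove uniqueness for $\sigma=\infty$, and we do not claim that \eqref{index} is sharp.

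When $k>m$, the perturbation dominates the transport equation, and the usual complex geometric optics (CGO) solutions are not available. We therefore construct CGO solutions of the inhomogeneous equation $\Lc u=e^{\zeta\cdot x}$, for $\zeta$ away from the null cone, where the conjugated operator is elliptic. Suitable superpositions of them detect the norm of a functional on solutions of the homogeneous equation. This leads to a maximum principle for the norm of the form $\int((\wt\Lc-\Lc)u)v$. The coefficients are then read off from a double residue around two null cones, which takes the place of the momentum ray transforms of \cite{BKS}.

We turn to earlier work. Calder\'on's problem \cite{Cal} was solved for full data in \cite{SU}, and partial data results followed in \cite{BU,KSU}. For polyharmonic operators, first order perturbations were recovered in \cite{KLU1,KLU2}, isotropic ones of higher order in \cite{GK}, and second order tensors in \cite{BG1,BG2}. The paper \cite{BK} treats the operators of \cite{BKS} with local data, when the inaccessible boundary is flat. Sahoo and Salo \cite{SS} reached the order $2m-2$ for the full data problem linearized at $(-\Delta)^m$. In the plane, certain terms of orders $m$ to $2m-2$ were recovered from full data in \cite{BKP}. We know of no earlier partial data result for the nonlinear problem with unrestricted terms of order above $m$.

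For second order equations with $n\ge3$, uniqueness from an arbitrary patch was obtained recently in \cite{OAI,CFKU}. As in those papers, we reduce the problem to a local statement about Green operators. Closest to our method is the proof of Feizmohammadi and Krupchyk \cite{FK} for $-\Delta+q$. The idea of propagating exponential smallness along holomorphic discs of null frequencies, with a weight depending only on real parts, is theirs. They rely on the $\db$-equation for the classical CGO solutions, which we replace by Proposition \ref{testing}. The use of a Kelvin transform for local data goes back to \cite{DKSU}.

Section \ref{prelim} contains the construction of solutions and a Carleman estimate. In Section \ref{determination} we prove Theorem \ref{main}, using the injectivity of the residue transform, which is established in Section \ref{residue}. Boundary determination is in Appendix \ref{app}.

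\section{Preliminaries}\label{prelim}

We write $L=(-1)^m\Lc=\Delta^m+Q$, where $Q=\sum_{|\alpha|\le k}Q_\alpha(x)\partial^\alpha$. The transpose $L^t$ for the pairing $\langle u,v\rangle=\int uv\,dx$ has the same form. Unless stated otherwise, in this section $Q_\alpha\in\Gc^{\sigma_0}(\R^n)$ has compact support.

We use two standard facts. First \cite{Rod}, Gevrey classes are algebras stable under analytic changes of variables, and a compactly supported $f\in\Gc^\sigma$ satisfies
\begin{equation}\label{PW}
\Big|\int e^{\xi\cdot x}f\,dx\Big|\le Ce^{C|\re\xi|-|\xi|^s},\qquad \xi\in\C^n,\quad 0<s<1/\sigma .
\end{equation}
Second \cite{GGS}, a M\"obius map $\Theta$ with conformal factor $\varrho$ satisfies
\begin{equation}\label{mobius}
\Delta^m(\varrho^{n/2-m}\,u\circ\Theta)=\varrho^{n/2+m}(\Delta^mu)\circ\Theta .
\end{equation}
Transforming solutions and sources in this way preserves their pairing, the form of $L$, and the order and local Gevrey class of $Q$.

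\subsection{Parameters and function spaces}
Let $T$ be a large parameter. Constants $C,c>0$ are independent of $T$, the symbol $o(1)$ refers to $T\to\infty$, and $A\ll B$ means $A=o(B)$. If $f=\int e^{\I\eta\cdot x}d\hat f(\eta)$ for a measure $\hat f$ on $\R^n$, we use the algebra norms
\[
\|f\|_0=\int d|\hat f|,\qquad \|f\|_\fw=\int e^{\fw(|\eta|)}d|\hat f|(\eta),
\]
with the subadditive weight $\fw$ defined next. By \eqref{index} we can choose $a>(k-m)/m$ and $b<s<1/\sigma$ as follows.
\begin{itemize}
\item If $\sigma_0<\infty$, we require $a(2-s_0)<b<2a$ for some $0<s_0<1/\sigma_0$. We put $\kappa=T^b$ and $\fw(r)=r^{s_0}$.
\item If $\sigma_0=\infty$, we require $b=2a$. We put $\kappa=T^b/\log T$ and $\fw(r)=A_T\log(1+r)$, where $A_T\to\infty$ sufficiently slowly.
\end{itemize}
Set $\mu=T^a$, $N=\mu^2/\kappa$ and $J=\fw(\mu)$. In both cases, for large $T$,
\begin{equation}\label{scales}
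\|Q_\alpha\|_\fw\le\log T,\qquad \log T\le N\ll J\ll\mu\ll\kappa\le T^b .
\end{equation}
Below, losses will have size $e^{CN}$ and errors will have size $e^{-J}$.

For $\zeta\in\C^n$ and $\omega\in\R^n$ let
\[
\ex_\zeta(x)=e^{\zeta\cdot x},\qquad p(\zeta)=\zeta\cdot\zeta,\qquad \Phi_\omega(\zeta)=\frac{|\re\zeta-\omega|^2}{2\kappa}.
\]
Let $X_\omega$ and $Y_\omega$ be the spaces of functions $u=\int\ex_\zeta\,d\rho(\zeta)$, with $\rho$ a complex measure on $\C^n$, for which the respective norms
\[
\|u\|_{X_\omega}=\inf_\rho\int e^{\Phi_\omega}d|\rho|,\qquad
\|u\|_{Y_\omega}=\inf_\rho\int(1+|p|^m)e^{\Phi_\omega}d|\rho|
\]
are finite. Completing the square and using Fourier inversion, we get
\begin{equation}\label{pointwise}
|u(x)|\le e^{\omega\cdot x+\kappa|x|^2/2}\|u\|_{X_\omega},\qquad \|u\|_{X_\omega}\le C\|e^{-\omega\cdot x}u\|_{H^n}.
\end{equation}
Both spaces are Banach spaces, being quotients of spaces of measures. By Cauchy's formula, $\zeta\mapsto\ex_\zeta$ is holomorphic with values in $Y_\omega$, so the integrals above are Bochner integrals. Multiplication by $e^{\I\eta\cdot x}$ is an isometry of $X_\omega$.

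Let $\varphi\in C_c^\infty(\R^n)$, $|\alpha|\le2m$ and $|\omega|\le3T$. If $|\re\zeta|\ge4T$, then $\|\varphi\ex_\zeta\|_{X_\omega}\le e^{C|\re\zeta-\omega|}$ by \eqref{pointwise}. Since $\kappa\ll T$ and $|\zeta|^2\le|p(\zeta)|+2|\re\zeta|^2$, it follows that
\begin{equation}\label{far}
\|\varphi\partial^\alpha\ex_\zeta\|_{X_\omega}\le(1+|p(\zeta)|^m)e^{\Phi_\omega(\zeta)-T},\qquad |\re\zeta|\ge4T .
\end{equation}
For the other $\zeta$ we have $|\zeta^\alpha|\le CT^{2m}(1+|p(\zeta)|^m)$. Hence
\begin{equation}\label{derivatives}
\|\varphi\partial^\alpha u\|_{X_\omega}+\|Lu\|_{X_\omega}\le e^{CN}\|u\|_{Y_\omega}.
\end{equation}

\subsection{Construction of CGO solutions}
Let $Z=\{p=0\}$ be the null cone, and put $d(\zeta)=|p(\zeta)|/|\zeta|$, $d(0)=0$. This function is $3$-Lipschitz. Also $|p(\zeta+\I\eta)-p(\zeta)|\le|p(\zeta)|/2$ when $|\eta|\le d(\zeta)/6$.

\begin{lemma}\label{cgo}
For $d(\zeta)>6\mu$ there are functions $U_\zeta=p(\zeta)^{-m}\ex_\zeta(1+r_\zeta)$, with $\hat r_\zeta$ supported in $\{|\eta|\le\mu\}$ and $\|r_\zeta\|_0=o(1)$ uniformly, such that for $|\omega|\le3T$
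\begin{equation}\label{cgoest}
\|U_\zeta\|_{Y_\omega}\le Ce^{\Phi_\omega(\zeta)},\qquad \|LU_\zeta-\ex_\zeta\|_{X_\omega}\le e^{\Phi_\omega(\zeta)-J}.
\end{equation}
They are holomorphic in $\zeta$ where $|\re\zeta|<4T$. If $|\re\zeta|<4T$ and $d(\zeta)\ge20\mu$, there is a measure $\hat f$ on $\{|\eta|\le\mu\}$, of total variation at most $2$, with
\begin{equation}\label{inversion}
\Big\|p(\zeta)^{-m}\ex_\zeta-\int U_{\zeta+\I\eta}\,d\hat f(\eta)\Big\|_{Y_\omega}\le Ce^{\Phi_\omega(\zeta)-J}.
\end{equation}
\end{lemma}

\begin{proof}
If $|\re\zeta|\ge4T$, take $r_\zeta=0$ and use \eqref{far}. Suppose $|\re\zeta|<4T$. The ratio $|\zeta|^k/|p(\zeta)|^m$ is at most $CT^{k-m-am}$ when $|\zeta|\le8T$. Otherwise $|p(\zeta)|\ge|\zeta|^2/2$, and the ratio is at most $C/T$. Thus it is always $O(T^{-c})$.

Let $\Pi$ restrict $\hat f$ to $\{|\eta|\le\mu\}$. Put $Q_\zeta=Q(x,\zeta+\partial)$ and $S_\zeta=p(\zeta+\partial)^{-m}\Pi$. By \eqref{scales}, the operator $Q_\zeta S_\zeta$ has norm $o(1)$ for $\|\cdot\|_\fw$. So $g=(I+Q_\zeta S_\zeta)^{-1}1$ is holomorphic in $\zeta$, and $\|g-1\|_\fw=o(1)$. The function $U_\zeta=\ex_\zeta S_\zeta g$ has the stated form. It satisfies \eqref{cgoest}, because
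\[
\ex_{-\zeta}LU_\zeta=\Pi g+Q_\zeta S_\zeta g=1-(I-\Pi)g,\qquad \|(I-\Pi)g\|_0\le e^{-J}\|g-1\|_\fw .
\]

For \eqref{inversion} take $f=\Pi(1+p(\zeta)^{-m}Q(x,\zeta))$. Write the integral as $p(\zeta)^{-m}\ex_\zeta(1+r)$, with $\hat r$ supported in $\{|\eta|\le2\mu\}$. Applying $L$ gives, in the norm $\|\cdot\|_0$,
\[
p(\zeta)^{-m}\big(p(\zeta+\partial)^m+Q_\zeta\big)r=f-1-p(\zeta)^{-m}Q(x,\zeta)+O(e^{-J})=O(e^{-J}).
\]
The left side has norm at least $(2^{-m}-o(1))\|r\|_0$. Hence $\|r\|_0\le Ce^{-J}$.
\end{proof}

\subsection{Solvability and interior Carleman estimate}
We avoid the null cone by averaging over complex circles, as in the classical construction of fundamental solutions \cite[Section 7.3]{Hor}.

Any $\zeta$ can be written as $z_1\mathbf n+z_2\bar{\mathbf n}$ with $\mathbf n\in Z$ and $|\mathbf n|=1$. Then $p(\zeta)=2z_1z_2$ and $d(\zeta)\ge\sqrt2\min|z_j|$. In particular $\operatorname{dist}(\zeta,Z)\le d(\zeta)$. Let $v=v_1\mathbf n+v_2\bar{\mathbf n}$, where $v_j=40\mu$ if $|z_j|<20\mu$ and $v_j=0$ otherwise. Then
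\[
|v|\le60\mu,\qquad d(\zeta+e^{\I\phi}v)\ge20\mu\quad\text{for all }\phi\in\R .
\]
The second bound has a factor $\sqrt2$ to spare, so we may take $v=v(\zeta)$ constant on each cube of a fine grid. With $x_\zeta=(\re\zeta-\omega)/\kappa$, define
\[
\mathsf AF(\zeta)=\frac1{2\pi}\int_0^{2\pi}F(\zeta+e^{\I\phi}v)\exp(-e^{\I\phi}v\cdot x_\zeta)\,d\phi .
\]
We also need the Bargmann reproducing kernel. With $\vartheta=\zeta'-\zeta$, it is given by
\begin{equation}\label{kernel}
(2\pi\kappa)^nK(\zeta,\zeta')=\exp\Big(\frac{p(\zeta+\bar\zeta'-2\omega)}{4\kappa}-2\Phi_\omega(\zeta')\Big)
=\exp\Big(-\vartheta\cdot x_\zeta-\frac{p(\vartheta)}{4\kappa}-\frac{|\vartheta|^2}{2\kappa}\Big).
\end{equation}
This expression has modulus $\exp(\Phi_\omega(\zeta)-\Phi_\omega(\zeta')-|\vartheta|^2/4\kappa)$. Define a measure $\beta_\zeta$ on $\{d\ge20\mu\}$ by
\begin{equation}\label{beta}
\int F\,d\beta_\zeta=\int_{\C^n}K(\zeta,\zeta')\,\mathsf AF(\zeta')\,d\zeta'.
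\end{equation}
The mean value property gives $\int\ex_{\zeta'}\,d\beta_\zeta(\zeta')=\ex_\zeta$. The exponential factor in $\mathsf A$ cancels the linear part of the increment of $\Phi_\omega$. Moreover $\Phi_{\omega'}-\Phi_\omega$ is affine with slope $|\omega'-\omega|/\kappa$. Therefore
\begin{equation}\label{betaest}
\int e^{\Phi_{\omega'}(\zeta')+|\zeta'-\zeta|^2/20\kappa}\,d|\beta_\zeta|(\zeta')\le e^{\Phi_{\omega'}(\zeta)+CN},\qquad |\omega'-\omega|\le2\mu .
\end{equation}

\begin{proposition}\label{solve}
For $|\omega|<2T$ there is a right inverse $E_\omega$ of $L$ which maps $X_{\omega'}$ to $Y_{\omega'}$ whenever $|\omega'-\omega|<2\mu$. Between these spaces it is smooth in $\omega$, and $\|E_\omega\|+\|\nabla_\omega E_\omega\|\le e^{CN}$. The operator $\pi_\omega=I-E_\omega L$ projects $Y_{\omega'}$ onto the solutions of $Lu=0$, has norm at most $e^{CN}$, and satisfies
\begin{equation}\label{killed}
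\pi_\omega\int U_{\zeta'}\,d\beta_\zeta(\zeta')=0 .
\end{equation}
\end{proposition}

\begin{proof}
For $f=\int\ex_\zeta\,d\rho$ put $E^0_\omega f=\iint U_{\zeta'}\,d\beta_\zeta(\zeta')\,d\rho(\zeta)$. This depends only on $f$. Indeed, by \eqref{kernel}, the integral $\int K(\zeta,\zeta')\,d\rho(\zeta)$ equals a fixed function of $\zeta'$ times $\int f(x)e^{(\bar\zeta'-2\omega)\cdot x-\kappa|x|^2}dx$.

By \eqref{cgoest} and \eqref{betaest}, $\|E^0_\omega\|\le e^{CN}$ and $LE^0_\omega=I+R_\omega$ with $\|R_\omega\|\le e^{CN-J}$. The measure $\beta_\zeta$ depends on $\omega$ only through the factor $e^{(\zeta'-\zeta)\cdot\omega/\kappa}$, so \eqref{betaest} also controls all derivatives in $\omega$. Take $E_\omega=E^0_\omega(I+R_\omega)^{-1}$. Then $\pi_\omega E_\omega=0$, so $\pi_\omega E^0_\omega\ex_\zeta=0$, which is \eqref{killed}.
\end{proof}

\begin{proposition}[Interior Carleman estimate]\label{carleman}
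For $u\in H^{2m}(\R^n)$ supported in a fixed ball and for large $|\omega|$,
\[
\|e^{\omega\cdot x}u\|_{H^{2m}}\le e^{C|\omega|^b}\|e^{\omega\cdot x}Lu\|_{L^2}.
\]
\end{proposition}

\begin{proof}
Apply Proposition \ref{solve} to $L^t$ with $T=|\omega|$. For test functions $\varphi$ we have $\langle u,\varphi\rangle=\langle Lu,E_\omega\varphi\rangle$. So \eqref{pointwise} gives $\|e^{\omega\cdot x}u\|_{H^{-n}}\le e^{C\kappa}\|e^{\omega\cdot x}Lu\|_{L^2}$. By ellipticity and interpolation, $\|e^{\omega\cdot x}u\|_{H^{2m}}\le C\|e^{\omega\cdot x}Lu\|_{L^2}+T^C\|e^{\omega\cdot x}u\|_{H^{-n}}$.
\end{proof}

\begin{corollary}\label{threeballs}
Let $B_r\subset B_{2r}\subset B_{10r}$ be concentric balls, and let $Q_\alpha$ be of class $\Gc^{\sigma_0}$ near $\overline B_{10r}$. Then
\[
\|u\|_{H^{2m}(B_{2r})}\le C\big(\|u\|_{H^{2m}(B_r)}+\|Lu\|_{L^2(B_{10r})}\big)^{1/31}\|u\|_{H^{2m}(B_{10r})}^{30/31}.
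\]
In particular, solutions of $Lu=0$ have unique continuation from open sets.
\end{corollary}

\begin{proof}
Assume that $r=1$ and that the centre is $0$. Apply \eqref{mobius} to $x\mapsto x/|x|^2$. Choose $\chi$ supported in $\{1/9<|x|<3\}$ and equal to one on $\{1/8\le|x|\le2\}$, and cut off the coefficients away from $\supp\chi$. Use Proposition \ref{carleman} for $\chi u$ and $\omega=le$, with finitely many unit vectors $e$ such that the half spaces $e\cdot x>1/4$ cover $\{1/2\le|x|\le1\}$. Since $b<1$, in the original variables we get
\[
\|u\|_{H^{2m}(B_2)}\le Ce^{3l}\big(\|u\|_{H^{2m}(B_1)}+\|Lu\|_{L^2(B_{10})}\big)+Ce^{-l/10}\|u\|_{H^{2m}(B_{10})}.
\]
After enlarging $C$ this holds for all $l\ge0$. Now optimize in $l$.
\end{proof}

\subsection{Testing a functional on solutions}
The next result says that a functional nearly attains its norm on a solution built from the $U_\zeta$ near a single null frequency.

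\begin{proposition}\label{testing}
Let $|\omega|\le T$, and let $\ell$ be a linear functional on solutions of $Lu=0$ in $\R^n$. Suppose that
\[
|\ell(u)|\le e^{C_1(N+|\omega'-\omega|)}\|u\|_{Y_{\omega'}}\quad\text{for }|\omega'-\omega|\le\mu,
\]
and that $|\ell(u)|\ge e^{-C_1N}$ for some solution with $\|u\|_{Y_\omega}\le1$. Then there are $\zeta_0\in Z$ with $|\re\zeta_0-\omega|\le C\kappa$, and a measure $\rho$ on $\{|\zeta-\zeta_0|\le C\mu,\ d(\zeta)\ge17\mu\}$, such that
\begin{equation}\label{test}
\int\ex_\zeta\,d\rho=0,\qquad\int e^{\Phi_\omega}d|\rho|\le1,\qquad\Big|\ell\Big(\pi_\omega\int U_\zeta\,d\rho\Big)\Big|\ge e^{-CN}.
\end{equation}
\end{proposition}

\begin{proof}
The functional $\ell'=\ell\circ\pi_\omega$ has norm at least $e^{-C_1N}$ on $Y_\omega$. Hence some $\zeta$ satisfies
\begin{equation}\label{large}
|\ell'(\ex_\zeta)|\ge(1+|p(\zeta)|^m)e^{\Phi_\omega(\zeta)-CN}.
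\end{equation}
If $x_\zeta\neq0$, take $\omega'=\omega+\mu x_\zeta/|x_\zeta|$, so that $\Phi_{\omega'}(\zeta)=\Phi_\omega(\zeta)-\mu|x_\zeta|+N/2$. The upper bound for $\ell$ gives $\mu|x_\zeta|\le C_1\mu+CN$. Thus $|\re\zeta-\omega|\le C\kappa$.

We may assume that $d(\zeta)\ge20\mu$. Otherwise $|\zeta|\le CT$, and since $\mathsf A$ reproduces entire functions, \eqref{large} holds with a larger $C$ at some point $\zeta+e^{\I\phi}v$. Now \eqref{inversion} and $N\ll J$ give a point $\zeta_*=\zeta+\I\eta$ with
\[
d(\zeta_*)\ge17\mu,\qquad|\ell'(U_{\zeta_*})|\ge e^{\Phi_\omega(\zeta_*)-CN}.
\]

Let $\beta'$ be obtained from $\beta_{\zeta_*}$ by restricting the integral in \eqref{beta} to $|\zeta'-\zeta_*|\le A\mu$. If $F$ is holomorphic near the closed ball $B_*$ with centre $\zeta_*$ and radius $(A+60)\mu$, the mean value property gives $\int F\,d\beta'=c_*F(\zeta_*)$. Here $c_*=1-o(1)$ does not depend on $F$. The Gaussian decay of $K$ gives
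\[
\int e^{\Phi_\omega}d|\beta_{\zeta_*}-\beta'|\le e^{\Phi_\omega(\zeta_*)+CN-A^2N/8},
\]
with $C$ independent of $A$. Fix a large $A$ and put $\rho=c_*\delta_{\zeta_*}-\beta'$. Then $\int\ex_\zeta\,d\rho=0$, and by \eqref{killed},
\[
\Big|\ell'\Big(\int U_\zeta\,d\rho\Big)\Big|=\Big|c_*\ell'(U_{\zeta_*})+\ell'\Big(\int U_\zeta\,d(\beta_{\zeta_*}-\beta')\Big)\Big|\ge e^{\Phi_\omega(\zeta_*)-CN}.
\]
Dividing $\rho$ by $e^{\Phi_\omega(\zeta_*)+CN}$ gives \eqref{test}. Since $\int U_\zeta\,d\rho\ne0$, the family $U_\zeta$ is not holomorphic near all of $B_*$. So $B_*$ meets $\{d\le6\mu\}$, and it lies within distance $C\mu$ of a point $\zeta_0\in Z$.
\end{proof}

\section{Determination of the coefficients}\label{determination}

Write $W=\wt L-L=\sum_{|\alpha|\le2m-2}W_\alpha\partial^\alpha$. By a \emph{Green operator} for $L$ on an open set $\Omega_1$ we mean a bounded operator $G$ on $L^2(\Omega_1)$ with $LG=I$, and with $GL=I$ on $C_c^\infty(\Omega_1)$. It maps $L^2$ continuously to $H^{2m}_{\rm loc}$, and $G^t$ is a Green operator for $L^t$. Theorem \ref{main} will follow from a local statement.

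\begin{proposition}\label{local}
Assume \eqref{index}. Let $L,\wt L$ have coefficients in $\Gc^{\sigma_0}(\Omega_1)$, with $W_\alpha\in\Gc^\sigma(\Omega_1)$, and let $G,\wt G$ be Green operators for them. Put $H=G-\wt G$. Let $B_0\Subset\Omega_1$ be a ball in which $W=0$, and suppose that $\langle Hf,g\rangle=0$ for all $f,g$ supported in $B_0$. Then $W=0$ near every $x_0\in\partial B_0$.
\end{proposition}

\subsection{Integral identities}
Let $B=\{|x-e_n|\le1\}=\{|x|^2\le2x_n\}$. A small $\ve>0$, depending only on $n,b,s$, will be fixed below. Constants $C$ may depend on $\ve$, while $C_n$ depends only on $n$. We write $\Sigma(i,j)=\{i\ve<|x|<j\ve\}$.

Choose a M\"obius map $\Theta$ taking the exterior of $B$, including $\infty$, onto $B_0$, with $\Theta(2e_n)=x_0$. The dilations of a half space are conjugate to M\"obius maps which preserve $B$ and fix $0$ and $2e_n$. Composing $\Theta$ with one of these, we arrange that it maps $\{|x|\ge\ve\}\cup\{\infty\}$ into a small neighbourhood of $x_0$ in $\Omega_1$.

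Transform all operators by \eqref{mobius}. They are now defined for $|x|>\ve$. The coefficients of $W$ are supported in $B$, and $\langle Hf,g\rangle=0$ for $f,g$ compactly supported outside $B$. For $f$ supported in $\{3\le|x|\le4\}$ we also have
\begin{equation}\label{shell}
\|Gf\|_{H^{2m}(\Sigma(2,3))}\le C\|Gf\|_{H^{2m}(\Sigma(4,5))}.
\end{equation}
To see this, let $\psi$ vanish for $|x|\le4\ve$ and equal one for $|x|\ge5\ve$. In the original variables $\psi$ has compact support in $\Omega_1$, so $\psi Gf=Gf+G[L,\psi]Gf$. Hence $Gf=-G[L,\psi]Gf$ on $\Sigma(2,3)$. The same estimate holds for $\wt G^t$.

Finally, multiply $Q$ and $\wt Q$ by a $\Gc^\sigma$ cutoff supported in $\{\ve<|x|<6\}$ and equal to one near $\{2\ve\le|x|\le5\}$. We keep the names $L,\wt L,W$. Section \ref{prelim} now applies. The Green operators will be used only on the latter annulus, where nothing has changed. We must show that $W=0$ near $2e_n$.

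\begin{lemma}\label{initial}
Let $[u]_l$ be the supremum of $e^{-lx_n}|\partial^\alpha u|$ over $|\alpha|\le2m$ and $x\in B\cup\{|x|\le6\ve\}$. If $\wt Lu=0$ and $L^tv=0$ in $\R^n$, then for large $l$
\[
|\langle Wu,v\rangle|\le Ce^{C_n\ve l}[u]_l[v]_l .
\]
\end{lemma}

\begin{proof}
Normalize so that $[u]_l=[v]_l=1$. Let $\chi\in C_c^\infty(\{2\ve<|x|<4\})$ equal one on $\{3\ve\le|x|\le3\}$. Write $\wt L(\chi u)=f+f_0$ and $L^t(\chi v)=g+g_0$. Here $f,g$ are supported in $\{3\le|x|\le4\}$, while $f_0,g_0$ are supported in $\overline{\Sigma(2,3)}$ and are $O(e^{3\ve l})$. Then $\chi u=\wt G(f+f_0)$ and $\chi v=G^t(g+g_0)$. Since $\langle Hf,g\rangle=0$, we obtain
\begin{equation}\label{identity}
\langle W\chi u,\chi v\rangle=\langle H(f+f_0),g+g_0\rangle=\langle Hf,g_0\rangle+\langle f_0,H^tg\rangle+\langle Hf_0,g_0\rangle .
\end{equation}
The left side is $\langle Wu,v\rangle+O(e^{6\ve l})$, and the last term is $O(e^{6\ve l})$.

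Put $w=Hf$ and $R=\|w\|_{H^{2m}(\Sigma(2,3))}$. The function $w$ is supported in $B$, where $x_n\ge0$. It satisfies $Lw=W\wt Gf$, and $\wt Gf=\chi u-\wt Gf_0$. Hence $\|e^{-lx_n}L(\chi w)\|_{L^2}\le C(e^{3\ve l}+R)$. Using Proposition \ref{carleman} for the first bound, we find
\[
\|w\|_{H^{2m}(\Sigma(3,6))}\le Ce^{10\ve l}(1+R),\qquad\|Lw\|_{L^2(\Sigma(3,6))}\le Ce^{6\ve l}.
\]
Apply Corollary \ref{threeballs} along chains of balls of radius $\ve/10$ centred in $\Sigma(4,5)$, starting in $\{x_n<0\}$, where $w=0$. The number of balls depends only on $n$. So there is $c_n\in(0,1)$, depending only on $n$, with
\[
\|w\|_{H^{2m}(\Sigma(4,5))}\le Ce^{10\ve l}(1+R)^{1-c_n}.
\]
On the other hand, \eqref{shell} for $Gf=w+\wt Gf$ gives $R\le C\|w\|_{H^{2m}(\Sigma(4,5))}+Ce^{6\ve l}$. Thus $R\le Ce^{10\ve l/c_n}$.

The same argument bounds $H^tg$ on $\Sigma(2,3)$, because $\wt L^tH^tg=W^t(\chi v-G^tg_0)$. Now use \eqref{identity}.
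\end{proof}

\subsection{High frequency estimates}
For $\bo=(\omega_1,\omega_2)\in\R^{2n}$ write $\omega_1+\omega_2=(y,t)\in\R^{n-1}\times\R$ and $\tau=|\bo|$. Define
\[
M(\bo)=\sup\big\{|\langle Wu,v\rangle|:\ \wt Lu=0,\ L^tv=0,\ \|u\|_{Y_{\omega_1}}\le1,\ \|v\|_{Y_{\omega_2}}\le1\big\}.
\]
From now on, $U,E,\pi$ refer to $\wt L$ when attached to the index $1$, and to $L^t$ when attached to the index $2$. Fix $0<\delta<1/8$ with $b+2\delta<s(1-4\delta)$. Put $\kappa_1=T^{b+\delta}$ and $\mathcal D=\{t\ge\kappa_1,\ \tau\le T\}$. On $\mathcal D$ we have
\begin{equation}\label{twobounds}
\log M\le2t+\frac{|y|^2}{2t}+C\kappa,\qquad\log M\le C_n\sqrt\ve\,\tau+C\kappa .
\end{equation}
The first bound follows from \eqref{pointwise} and \eqref{derivatives}, since $x\cdot(y,t)\le t+|(y,t)|$ on $B$. The second is Lemma \ref{initial} with $l=\tau/\sqrt\ve$, since $\tau|x|-lx_n\le12\sqrt\ve\,\tau$ on $B\cup\{|x|\le6\ve\}$.

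The second bound gives a gain only when $\tau/t$ is bounded. To extend the gain to higher frequencies we use the barrier
\[
\Psi(\bo)=\frac{|y|^2}t+tg+5\kappa_1,\qquad g=1+(1+2\delta)\frac{\log\tau}{\log T}-\delta\Big(\frac t\tau\Big)^\delta .
\]

\begin{lemma}\label{discs}
There is $\theta_0>0$, depending only on $n$ and $\delta$, with the following property. Let $\bo\in\mathcal D$ satisfy $|y|\le2t$ and $\theta:=t/\tau\le\theta_0$. Let $\zeta_1,\zeta_2\in Z$ satisfy $|\re\zeta_j-\omega_j|\le t$. Then there are holomorphic maps $\zeta_j(z)\in Z$, $|z|<1$, with $\zeta_j(0)=\zeta_j$, such that for $|z|\le1/2$
\[
|\zeta_j'|\le C\tau,\qquad|\zeta_1'+\zeta_2'|\le Ct,\qquad ct\theta^\delta\le-\Delta_z\Psi(\bo(z))\le Ct\theta^\delta .
\]
Here $\omega_j(z)=\omega_j+\re(\zeta_j(z)-\zeta_j)$.
\end{lemma}

\begin{proof}
Both $|\zeta_j|$ are comparable to $\tau$. Put $\xi=\zeta_1+\zeta_2$, so that $|\re\xi|\le5t$. We regard $\Psi(\bo(z))/t$ as a function of
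\[
V(z)=\big(y(z)/t,\ t(z)/t,\ \log(\tau(z)/\tau)\big).
\]
Its derivatives of orders one to three are uniformly bounded in the range used below. All error terms are understood in $C^2(|z|\le1/2)$, as Cauchy's estimates allow.

\emph{Case 1: $|\xi|\le t\theta^{-1/4}$.} Put $q(z)=\xi-e^z\zeta_1$. Since $2\xi\cdot\zeta_1=p(\xi)$, we have $p(q)=(1-e^z)p(\xi)$. Take
\[
\zeta_1(z)=e^z\zeta_1,\qquad\zeta_2(z)=q-\frac{p(q)}{2q\cdot\bar\zeta_1}\,\bar\zeta_1 .
\]
Both vectors are null, and their sum is $\xi+O(|\xi|^2/\tau)=\xi+O(t\theta^{1/2})$. As $\zeta_1$ is null, $|\re(e^z\zeta_1)|=e^{\re z}|\re\zeta_1|$. Thus $V=(y/t,1,\re z)+O(\theta^{1/4})$. Up to an affine function of $\re z$,
\[
\Psi(\bo(z))/t=-\delta\theta^\delta e^{-\delta\re z}+O(\theta^{1/4}).
\]

\emph{Case 2: $|\xi|>t\theta^{-1/4}$.} Put $\xi(z)=\xi+z(y,t)$ and $\zeta_2(z)=\xi(z)-\zeta_1(z)$. In terms of $\hat\zeta=\zeta_1(z)/\tau$ and $\hat\xi=\xi(z)/|\xi|$, we must solve
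\[
p(\hat\zeta)=0,\qquad2\hat\xi\cdot\hat\zeta=(|\xi|/\tau)\,p(\hat\xi).
\]
The gradients in $\hat\zeta$ are $2\hat\zeta$ and $2\hat\xi$. At $z=0$ they are uniformly independent, because $\hat\zeta$ is null and $\hat\xi$ is within $C\theta^{1/4}$ of a purely imaginary unit vector. Also $|\xi|/\tau$ is bounded, and $\hat\xi$ varies by $O(\theta^{1/4})$. The implicit function theorem gives a holomorphic solution with $\zeta_1(z)=\zeta_1+O(\tau\theta^{1/4})$. Thus $V=((1+\re z)y/t,1+\re z,0)+O(\theta^{1/4})$. Up to an affine function of $\re z$,
\[
\Psi(\bo(z))/t=-\delta\theta^\delta(1+\re z)^{1+\delta}+O(\theta^{1/4}).
\]
In both cases the claim follows for small $\theta$, since $\delta<1/4$.
\end{proof}

We now fix $\ve$ so small that $2C_n\sqrt\ve\le\theta_0$, with $C_n$ as in \eqref{twobounds}.

\begin{proposition}\label{maximum}
For large $T$ we have $\log M\le\Psi$ on $\mathcal D$.
\end{proposition}

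\begin{proof}
Suppose not. By \eqref{twobounds}, $Me^{-\Psi}$ is bounded on $\mathcal D$. So we can choose $\bo\in\mathcal D$ with
\begin{equation}\label{nearmax}
M_0:=M(\bo)e^{-\Psi(\bo)}>1,\qquad M\le2M_0e^\Psi\quad\text{on }\mathcal D .
\end{equation}
At $\bo$, the first bound in \eqref{twobounds} gives $|y|^2/2t+tg+4\kappa_1<2t$. As $g\ge1/2$, this forces $t\ge2\kappa_1$ and $|y|\le2t$. It also forces $g<2$, and hence $\tau<T/2$. The second bound gives $\theta=t/\tau\le\theta_0$. In particular, the ball of radius $\mu$ about $\bo$ lies in $\mathcal D$, and $|\nabla\Psi|\le C$ there.

Choose a solution $v_*$ of norm one which attains at least half of $M(\bo)$. By \eqref{nearmax}, Proposition \ref{testing} applies to $u\mapsto\langle Wu,v_*\rangle/M(\bo)$. It gives $\zeta_1$, $\rho_1$ and the solution $u_0=\pi_{\omega_1}\int U_\zeta\,d\rho_1$. It then applies to $v\mapsto\langle Wu_0,v\rangle/M(\bo)$, and gives $\zeta_2$, $\rho_2$ and $v_0=\pi_{\omega_2}\int U_\zeta\,d\rho_2$ with
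\begin{equation}\label{centre}
|\langle Wu_0,v_0\rangle|\ge e^{-CN}M(\bo).
\end{equation}

Since $\kappa\ll t$, Lemma \ref{discs} applies to $\zeta_1,\zeta_2$. Put $N_1=\sqrt{NJ}$, and define $r>0$ by $r^2t\theta^\delta=N_1$. We have $t\theta^\delta\ge\kappa_1T^{-\delta}\ge\kappa$, so $r=o(1)$. Hence $\bo(z)\in\mathcal D$ for $|z|\le r$. On this disc set
\[
D_j(z)=\int U_{\zeta+\zeta_j(z)-\zeta_j}\,d\rho_j(\zeta),\qquad u_z=\pi_{\omega_1(z)}D_1(z),\qquad v_z=\pi_{\omega_2(z)}D_2(z).
\]
Because $\zeta_j$ and $\zeta_j(z)$ are null, on $\supp\rho_j$ we have
\[
p(\zeta+\zeta_j(z)-\zeta_j)-p(\zeta)=2(\zeta_j(z)-\zeta_j)\cdot(\zeta-\zeta_j)=O(r\tau\mu).
\]
The translated supports therefore stay in $\{d>6\mu\}$, and $D_j$ is holomorphic in $z$. The translation carries $\Phi_{\omega_j}$ to $\Phi_{\omega_j(z)}$. So \eqref{cgoest} and \eqref{test} give
\[
\|D_1(z)\|_{Y_{\omega_1(z)}}\le C,\qquad\|\wt LD_1(z)\|_{X_{\omega_1(z)}}\le e^{-J}.
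\]
Both $u_z$ and $\partial_{\bar z}u_z=-(\partial_{\bar z}E_{\omega_1(z)})\wt LD_1(z)$ are exact solutions. Their norms in $Y_{\omega_1(z)}$ are at most $e^{CN}$ and $e^{CN-J}$ respectively. The same holds for $v_z$. With $f(z)=\langle Wu_z,v_z\rangle/M_0$ and $\psi(z)=\Psi(\bo(z))$, we conclude from \eqref{nearmax} and \eqref{centre} that
\[
|f|\le e^{\psi+CN},\qquad|\partial_{\bar z}f|\le e^{\psi+CN-J},\qquad|f(0)|\ge e^{\psi(0)-CN}.
\]

Let $h$ be holomorphic in $|z|<r$ with $\re h=\psi$ on $|z|=r$. By Lemma \ref{discs}, $\psi-\re h\le CN_1$ in the disc, and $\psi(0)-\re h(0)\ge cN_1$. The Cauchy--Pompeiu formula for $fe^{-h}$ at $0$ yields
\[
e^{cN_1-CN}\le e^{CN}+e^{CN_1+CN-J}.
\]
This is impossible for large $T$, since $N\ll N_1\ll J$.
\end{proof}

\subsection{Coefficient determination}

\begin{proof}[Proof of Proposition \ref{local}]
Put $\lambda=T^{b+2\delta}$ and $T_1=T^{1-4\delta}$, so that $\kappa_1\ll\lambda\ll T_1^s$. Proposition \ref{maximum} gives
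\begin{equation}\label{gain}
M(\bo)\le e^{(2-3\delta/2)\lambda}\quad\text{if }\omega_1+\omega_2=\lambda e_n\text{ and }|\bo|\le CT_1 .
\end{equation}
Define $F_\alpha(\xi)=\int e^{\xi\cdot x}W_\alpha\,dx$ and $F(\xi,\zeta)=\sum F_\alpha(\xi)\zeta^\alpha$. Thus $\langle W\ex_{\zeta_1},\ex_{\zeta_2}\rangle=F(\zeta_1+\zeta_2,\zeta_1)$. Set
\[
\Lambda(\xi)=\frac{|\re\xi-\lambda e_n|^2}{4\kappa},\qquad
\mathcal F(\xi)=e^{-\Lambda(\xi)}\sum_\alpha(1+|\xi|)^{|\alpha|}|F_\alpha(\xi)|,\qquad S=\sup_{\C^n}\mathcal F .
\]
By \eqref{PW}, $S$ is finite, and $\mathcal F\le1$ outside the set
\[
\Xi=\{|\xi|\le T_1,\ |\re\xi-\lambda e_n|\le\lambda/2\}.
\]
If $\omega_1+\omega_2=\lambda e_n$, then $\Lambda(\zeta_1+\zeta_2)\le\Phi_{\omega_1}(\zeta_1)+\Phi_{\omega_2}(\zeta_2)$. Together with \eqref{derivatives}, this gives
\begin{equation}\label{crude}
|\langle Wu,v\rangle|\le e^{CN}S\,\|u\|_{Y_{\omega_1}}\|v\|_{Y_{\omega_2}}
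\end{equation}
for all $u$ and $v$, whether or not they are solutions.

Fix $\xi\in\Xi$ and write $\Lambda=\Lambda(\xi)$. Apply Theorem \ref{injective} below to the unit vector $\xi/|\xi|$ and the polynomial $\zeta\mapsto F(\xi,|\xi|\zeta)$. With the notation $p_j,\chi_j$ of Section \ref{residue}, we get a complex plane $P$ and a polynomial $h$, from a fixed finite set, such that
\begin{equation}\label{elliptic}
e^{\Lambda}\mathcal F(\xi)\le C\Big|\int_P\frac{F(\xi,|\xi|\zeta)}{p_1^mp_2^m}\,h\,\db\chi_1\wedge\db\chi_2\wedge d\zeta\Big| .
\end{equation}
On $P$, the product $\chi_1\chi_2$ is supported in $\{|\zeta|\le C\}$. For such $\zeta$ put
\[
\zeta_1=|\xi|\zeta,\qquad\zeta_2=\xi-\zeta_1,\qquad\omega_j=\re\zeta_j-\tfrac12(\re\xi-\lambda e_n).
\]
Then $p(\zeta_j)=|\xi|^2p_j$ and $\Phi_{\omega_j}(\zeta_j)=\Lambda/2$, and \eqref{gain} applies. Let $\varphi\in C^\infty(\C)$ vanish for $|z|\le1/4$ and equal one for $|z|\ge1/2$. Define
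\[
u_j=E_{\omega_j}\ex_{\zeta_j}+\varphi(p_j)\,\pi_{\omega_j}U_{\zeta_j}.
\]
This makes sense, since $d(\zeta_j)\ge c\lambda\gg\mu$ where $|p_j|\ge1/4$. The functions $\wt Lu_1=\ex_{\zeta_1}$ and $L^tu_2=\ex_{\zeta_2}$ are holomorphic in $\zeta\in P$. So the components of $\db u_j$ solve the homogeneous equations.

In $Y_{\omega_j}$, both $u_j$ and $\db u_j$ are $O(e^{\Lambda/2+CN})$. Where $|p_1|>1/2$ we have $u_1=U_{\zeta_1}-E_{\omega_1}(\wt LU_{\zeta_1}-\ex_{\zeta_1})$, and similarly for $u_2$. Hence
\begin{equation}\label{tiny}
\|u_j-U_{\zeta_j}\|_{Y_{\omega_j}}+\|\db u_j\|_{Y_{\omega_j}}\le e^{\Lambda/2+CN-J}\quad\text{on }\supp\db\chi_j .
\end{equation}

Let $\mathcal B=\langle Wu_1,u_2\rangle$, $\Upsilon_1=\langle W\db u_1,u_2\rangle$ and $\Upsilon_2=\langle Wu_1,\db u_2\rangle$. Then
\[
\db\big(\mathcal B\chi_1\db\chi_2+\chi_1\chi_2\Upsilon_1\big)
=\mathcal B\,\db\chi_1\wedge\db\chi_2+\chi_1\Upsilon_2\wedge\db\chi_2+\chi_2\,\db\chi_1\wedge\Upsilon_1+\chi_1\chi_2\,\db\Upsilon_1 .
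\]
By \eqref{crude} and \eqref{tiny}, the second and third terms on the right are $O(e^{\Lambda+CN-J}S)$. The last term pairs components of $\db u_1$ with components of $\db u_2$, so \eqref{gain} applies to it. Integrating against $h\,d\zeta$ and using Stokes' theorem, we get
\begin{equation}\label{stokes}
\Big|\int_P\mathcal Bh\,\db\chi_1\wedge\db\chi_2\wedge d\zeta\Big|\le e^{\Lambda+CN}\big(e^{-J}S+e^{(2-3\delta/2)\lambda}\big).
\end{equation}

On the support of this integrand we may replace $u_j$ by $U_{\zeta_j}$, again by \eqref{crude} and \eqref{tiny}. The factors $r_{\zeta_j}$ contribute integrals of $F(\xi+\I\eta_1+\I\eta_2,\zeta_1+\I\eta_1)$ against measures of total variation $o(1)$. Here $|\eta_j|\le\mu\ll|\xi|$, so these values of $F$ are $O(e^\Lambda S)$. Therefore
\[
|\xi|^{4m}p_1^mp_2^m\,\mathcal B=F(\xi,\zeta_1)+o(1)e^\Lambda S .
\]
Combine this with \eqref{elliptic} and \eqref{stokes}, note that $|\xi|^{4m}\le e^{CN}$, and take the supremum over $\xi$. The result is
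\[
S\le1+o(1)S+e^{CN+(2-3\delta/2)\lambda}.
\]
Thus $S\le e^{(2-\delta)\lambda}$ for large $T$. Fourier inversion on $\re\xi=\lambda e_n$, with \eqref{PW} for $|\xi|>T_1$, gives
\[
e^{\lambda x_n}|W_\alpha(x)|\le CT^ne^{(2-\delta)\lambda}+C .
\]
Letting $T\to\infty$, we find that $W=0$ for $x_n>2-\delta$, and so near $2e_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Extend the coefficients of $L$ to elements of $\Gc^{\sigma_0}(\R^n)$. By Proposition \ref{boundary}, the $W_\alpha$ vanish to infinite order on $\Gamma$. Their extensions by zero are therefore of class $\Gc^\sigma$ across $\Gamma$, and we extend $\wt L$ as $L+W$.

Form $\Omega_1\supset\Omega$ by pushing the boundary outwards by a small multiple of a bump function supported in $\Gamma$. Pulled back to $\Omega$, the boundary value problems for $L$ and $\wt L$ on $\Omega_1$ are close in operator norm to those on $\Omega$. So they are invertible, and their inverses give Green operators $G,\wt G$ on $\Omega_1$.

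Let $B_1\subset\Omega_1\setminus\overline\Omega$ be a ball, $f\in C_c^\infty(B_1)$, and $\wt u=\wt Gf$. The trace $\gamma\wt u$ on $\partial\Omega$ lies in $C_c^\infty(\Gamma)^m$. Let $u$ solve $Lu=0$ in $\Omega$ with the same trace. Since $\Nc_\Gamma=\wt\Nc_\Gamma$, the Cauchy data of $u-\wt u$ vanish on $\Gamma$. Hence $u$, continued by $\wt u$ outside $\Omega$, equals $Gf$. So $Hf=0$ in $B_1$.

Let $O$ be the component of $\Omega_1\setminus\supp W$ containing $B_1$. We have $LH=W\wt G$ and $\wt L^tH^t=W^tG^t$. By Corollary \ref{threeballs}, $Hf=0$ in $O$ for $f$ as above. Thus, for $g$ supported in $O$, the function $H^tg$ vanishes in $B_1$, and hence in $O$.

If $O\ne\Omega_1$, there is a ball $B_0\subset O$, with $B_0\Subset\Omega_1$, whose boundary contains a point of $\partial O$. That point lies in $\supp W$, contrary to Proposition \ref{local}. Therefore $W=0$.
\end{proof}

\section{Residue transforms}\label{residue}

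For $0\ne\xi\in\C^n$ put $p_1=p(\zeta)$ and $p_2=p(\xi-\zeta)$. Call a complex affine two-plane $P$ \emph{admissible} if $p(\zeta)$ and $\xi\cdot\zeta$ have no common zero other than $0$ in its direction space. On such a plane there are affine coordinates $(\ell,y)$ with
\[
\ell=p_2-p_1,\qquad p_1=y^2+q(\ell),\qquad\deg q\le2 .
\]
So $(p_1,p_2):P\to\C^2$ is proper and of degree two. Admissibility is an open condition on $\xi$, and the properness is locally uniform in $\xi$. Every polynomial $F$ on $P$ has a unique representation
\begin{equation}\label{split}
F=F_0(p_1,p_2)+yF_1(p_1,p_2)
\end{equation}
with polynomials $F_0,F_1$.

Fix $\chi\in C_c^\infty(\C)$ equal to one on the unit disc, and put $\chi_j=\chi(p_j)$. For a polynomial $h$ and a fixed nonzero constant $(2,0)$-form $d\zeta$ on $P$, define
\[
I_{P,h}(\xi,F)=\int_P\frac{Fh}{p_1^mp_2^m}\,\db\chi_1\wedge\db\chi_2\wedge d\zeta .
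\]
Up to a constant, this is a sum of Grothendieck residues \cite[Chapter 5]{GH}. Let $\|F\|$ be the sum of the moduli of the coefficients of $F$.

\begin{theorem}\label{injective}
There are a constant $C$ and a finite set of pairs $(P,h)$ with the following property. For every unit vector $\xi\in\C^n$ and every polynomial $F$ on $\C^n$ of degree at most $2m-2$, one of the pairs satisfies
\[
P\cap\supp(\chi_1\chi_2)\subset\{|\zeta|\le C\},\qquad\|F\|\le C|I_{P,h}(\xi,F)| .
\]
\end{theorem}

The order $2m-2$ enters through the next lemma, which is an algebraic counterpart of the linearized uniqueness theorem of \cite{SS}.

\begin{lemma}\label{ideal}
Let $P$ be admissible. A polynomial $F$ on $P$ of degree at most $2m-2$ which belongs to the ideal $(p_1^m,p_2^m)$ is zero.
\end{lemma}

\begin{proof}
By uniqueness in \eqref{split}, $F_0$ and $F_1$ lie in the ideal $(p_1^m,(p_1+\ell)^m)$ of $\C[p_1,\ell]$. They contain only monomials $p_1^i\ell^j$ with $2i+j\le2m-2$.

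The ideal is homogeneous for the ordinary degree in $(p_1,\ell)$. So it suffices to consider a homogeneous component of $F_0$ or $F_1$ of degree $r$, with $m\le r\le2m-2$. Setting $\ell=1$ and $p_1=t$, we obtain
\[
f(t)=t^mA(t)+(t+1)^mB(t),\qquad\deg A,\deg B\le r-m,\qquad\deg f\le2m-2-r .
\]
Differentiate $j=2m-1-r$ times, noting that $j<m$. Then $(t^mA)^{(j)}=-((t+1)^mB)^{(j)}$. This polynomial has degree at most $r-j=2(m-j)-1$, and it vanishes to order $m-j$ at both $0$ and $-1$. It is therefore zero, and so $A=B=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{injective}]
We have continuity of $I_{P,h}$ and compactness of $\{|\xi|=1,\ \|F\|=1\}$. So it is enough to find, for each $\xi$ and each $F\ne0$, an admissible $P$ and an $h$ with $I_{P,h}(\xi,F)\ne0$.

As $n\ge3$, the hyperplane $\xi\cdot\zeta=0$ has dimension greater than $n/2$, so $p$ does not vanish identically on it. Hence admissible planes exist. Their translates are admissible, so we can choose $P$ with $F|_P\ne0$.

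Normalize $d\zeta=dy\wedge d\ell$, so that $dp_1\wedge dp_2=2y\,d\zeta$. Take $h=y^{1-j}h_0(p_1,p_2)$ with $j\in\{0,1\}$. The part of the integrand that changes sign under $y\mapsto-y$ has integral zero. The rest is a pullback under a map of degree two, and therefore
\[
I_{P,h}(\xi,F)=\int_{\C^2}\frac{F_j(z)h_0(z)}{z_1^mz_2^m}\,\db\chi(z_1)\wedge\db\chi(z_2)\wedge dz_1\wedge dz_2 .
\]
By Cauchy's formula, this is a nonzero constant times the coefficient of $(z_1z_2)^{m-1}$ in $F_jh_0$. If it vanished for all $j$ and $h_0$, then $F_0,F_1$ would lie in $(z_1^m,z_2^m)$. Lemma \ref{ideal} would give $F|_P=0$, a contradiction.
\end{proof}

\appendix
\section{Boundary determination}\label{app}

\begin{proposition}\label{boundary}
Let $L,\wt L$ have smooth coefficients, and let $W=\wt L-L$ have order at most $2m-2$. If $\Nc_\Gamma=\wt\Nc_\Gamma$, then the coefficients of $W$ vanish to infinite order on $\Gamma$.
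\end{proposition}

\begin{proof}
Suppose this fails at $x_0\in\Gamma$. Choose coordinates, orthonormal at $x_0$, in which $x_0=0$ and locally $\Omega=\{x_n>0\}$. Pairings and transposes refer to these coordinates. With $x=hy$, Taylor's formula gives
\[
h^{2m}\wt L\sim\Delta^m+\sum_{j\ge1}h^jL^{(j)},\qquad W\sim h^r\sum_{j\ge0}h^jW^{(j)},
\]
and a similar expansion for $h^{2m}L^t$. All these operators have polynomial coefficients. Here $r$ is an integer and $W^{(0)}\ne0$ has order at most $2m-2$.

Let $\mathcal P$ be the span of the functions
\begin{equation}\label{profiles}
y_n^j\int e^{\I y'\cdot\eta-|\eta|y_n}\phi(\eta)\,d\eta,\qquad j\ge0,\quad\phi\in C_c^\infty(\R^{n-1}\setminus\{0\}).
\end{equation}
They decrease rapidly in the half space. The space $\mathcal P$ is stable under differential operators with polynomial coefficients, and $\Delta$ maps it onto itself.

Take $u_0,v_0\in\mathcal P$ with $\Delta^mu_0=\Delta^mv_0=0$, a cutoff $\chi$ equal to one near $0$, and any $A>0$. Solving recursively for $u_j,v_j\in\mathcal P$, we get finite sums $u^h=\chi\sum h^ju_j(x/h)$ and $v^h=\chi\sum h^jv_j(x/h)$ such that $\wt Lu^h$ and $L^tv^h$ are $O(h^A)$ in $L^2$.

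Let $\wt Lu'=0$ and $Lu=0$ in $\Omega$, both with trace $\gamma u^h\in C_c^\infty(\Gamma)^m$. In $H^{2m}(\Omega)$ we have $u'-u^h=O(h^A)$ and $u-u'=O(h^{-2m})$. The Cauchy data of $u-u'$ vanish on $\Gamma$, and $L(u-u')=Wu'$. Hence
\[
\langle Wu',v^h\rangle=\langle u-u',L^tv^h\rangle=O(h^{A-2m}).
\]
For large $A$, the coefficient of $h^{r+n}$ gives $\int_{y_n>0}(W^{(0)}u_0)v_0\,dy=0$.

The space $\mathcal P$ is invariant under tangential translations. So the same identity holds after differentiating the coefficients of $W^{(0)}$ in $y'$. We may therefore assume that $W^{(0)}=\sum q_\alpha(y_n)\partial^\alpha\ne0$. For $\re(z_1+z_2)<0$ put
\[
F(\eta,z_1,z_2)=\sum_\alpha(\I\eta,z_1)^\alpha\int_0^\infty q_\alpha(t)e^{(z_1+z_2)t}\,dt .
\]
Using the functions \eqref{profiles} with $j<m$ and Plancherel's theorem, we obtain
\begin{equation}\label{jets}
\partial_{z_1}^i\partial_{z_2}^jF(\eta,-|\eta|,-|\eta|)=0,\qquad i,j<m,\quad0\ne\eta\in\R^{n-1}.
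\end{equation}

Fix $c>0$ and a real unit vector $e\perp e_n$. The plane $P=\C e+\C e_n$ is admissible for $\xi=-2ce_n$. Write its points as $\zeta=\I\varrho e+z_1e_n$, and put $z_2=-2c-z_1$. Then $p_j=z_j^2-\varrho^2$, and the common zeros are $z_1=z_2=-c$, $\varrho=\pm c$.

Regard $F(\varrho e,z_1,z_2)$ as a holomorphic function of three variables near either point. By \eqref{jets}, continued analytically in $\varrho$, and Taylor's formula, it lies in the local ideal generated by $(z_1\pm\varrho)^m$ and $(z_2\pm\varrho)^m$. Its restriction to $z_1+z_2=-2c$ is a polynomial on $P$ of degree at most $2m-2$. This polynomial belongs to $(p_1^m,p_2^m)$ locally at each common zero, and hence globally. By Lemma \ref{ideal} it vanishes.

As $e$ is arbitrary, $\int_0^\infty q_\alpha(t)e^{-2ct}dt=0$ for all $\alpha$ and all $c>0$. So $W^{(0)}=0$, a contradiction.
\end{proof}

\end{document}
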